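\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sh}{sh}

\title{A short inductive proof of Rey's exponential overlap theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rey proved that the overlap function of a sparse antichain of dyadic
rectangles in the plane is exponentially integrable. We prove this by a short
induction on the number of rectangles. The only analytic input is that
maximal dyadic intervals are disjoint. The proof also improves the constants.
\end{abstract}

\maketitle

\section{The theorem and its known proofs}

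A \emph{dyadic rectangle} is a product $I\times J$ of two half-open dyadic
intervals. For a family $\E$ of dyadic rectangles, put
\[
  h_\E=\sum_{R\in\E}\one_R,\qquad \sh(\E)=\bigcup_{R\in\E}R .
\]
The family is an \emph{antichain} if no member contains another. It is
\emph{$\eta$-sparse}, where $0<\eta\le1$, if there are pairwise disjoint
measurable sets $E(R)\subseteq R$ with $|E(R)|\ge\eta|R|$. Both properties pass
to subfamilies, and sparseness gives
\begin{equation}\label{eq:pack}
  \eta\sum_{R\in\E}|R|\le|\sh(\E)| .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\E$ be an $\eta$-sparse antichain of dyadic rectangles in $\R^2$, and let
$\lambda=1+\eta/8$. Then
\begin{equation}\label{eq:main}
  \int_{\R^2}\bigl(\lambda^{h_\E}-1\bigr)\le\frac\eta2\sum_{R\in\E}|R| .
\end{equation}
In particular, by \eqref{eq:pack},
$\displaystyle\int_{\sh(\E)}\lambda^{h_\E}\le\tfrac32|\sh(\E)|$.
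\end{theorem}

For $\eta=\frac12$ this is the main theorem of Rey
\cite[Theorem~A]{Rey},
\[
  \int_{\sh(\E)}\exp(c\,h_\E)\le C|\sh(\E)|,
\]
with $c=\log\frac{17}{16}$ and $C=\frac32$.

\subsection*{Previous work}
Rey orders the rectangles through a point by eccentricity and writes the
measure of each $k$-fold intersection as a telescoping product. He bounds the
sum of these measures by a power of the Gram matrix of the normalized
indicators. He then bounds the norm of that matrix by $16/\eta$, using duality
and the $L^2$ estimate for the strong maximal function. Summing over $k$ gives
an estimate like \eqref{eq:main} for each $\lambda<1+\eta/16$. A concise proof
that starts from the same ordering, and allows products of two cubes, is
included in Martikainen's paper \cite{M1}.

Martikainen \cite{M2} later proved Rey's conjectured extension to any number of
parameters, and with it Zygmund's conjecture. This gives a different proof in
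the plane. He first obtains the sharp $L^p$ bound for the maximal operator of
an antichain, using product martingale differences and weighted square function
estimates, and then dualizes. A later version of \cite{M2} adds a second,
combinatorial approach to maximal estimates.

\subsection*{What is new}
The contribution of this note is the proof in Section~\ref{sec:proof}, which is
self-contained. It needs no ordering of the rectangles, no $k$-fold
intersections or moments, no operator norms, no duality, and no $L^p$ estimate
for any maximal function.

One ingredient is borrowed from C\'ordoba \cite{Cor}; see
\cite[\S1.2]{Rey} for an account and \cite[\S2]{OR} for a related use. On a
rectangle crossed only by horizontal and vertical strips, the exponential of
the overlap factors, and each factor can be averaged along a line. C\'ordoba
uses this to \emph{select} a subfamily with small overlap and discards the
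other rectangles, whereas Theorem~\ref{thm:main} must account for all of them.
The idea of dismantling a sparse family one set at a time appears in Rey's
earlier paper \cite{Greedy}.

The step that, to my knowledge, is new is to use the induction hypothesis
twice. We delete an arbitrary rectangle and use the hypothesis to find a good
point. We then put that rectangle back and delete instead one through the good
point.

\section{The proof}\label{sec:proof}

We use two standard observations.

\medskip
\noindent\textbf{(A) Strips.}
\emph{If $R=I\times J$ belongs to a finite antichain $\E$, then there are step
functions $a,b\ge0$ such that $h_\E(x,y)-1=a(x)+b(y)$ on $R$.}

\smallskip
Indeed, let $T=I'\times J'$ be another member that meets $R$. Dyadic intervals
that meet are nested, and $T\not\subseteq R$, so $J'\supseteq J$ or
$I'\supseteq I$. Thus on $R$ the function $\one_T$ depends only on $x$ or only
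on $y$. Now sum over $T$.

\medskip
\noindent\textbf{(B) Good points.}
\emph{Let $f\ge0$ be a step function on $\R^2$ with bounded support. Call
$(x_0,y_0)$ good for $f$ if
\[
  \int_I f(x,y_0)\,dx\le|I|
  \quad\text{and}\quad
  \int_J f(x_0,y)\,dy\le|J|
\]
for all dyadic intervals $I\ni x_0$ and $J\ni y_0$. Then the points that are
not good form a set of measure at most $2\int f$.}

\smallskip
Indeed, fix $y_0$. The dyadic intervals $I$ with $|I|<\int_I f(x,y_0)\,dx$ have
bounded length, so each lies in a maximal one. The maximal ones are disjoint,
so their total length is at most $\int_\R f(x,y_0)\,dx$. Integrating in $y_0$,
we see that the first condition fails on a set of measure at most $\int f$. The
second condition is symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotone convergence we may assume that $\E$ is finite. We prove
\eqref{eq:main} by induction on $\#\E$, the empty family being trivial. Write
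$h=h_\E$.

Take any $S\in\E$ and put $f=\lambda^{h-\one_S}-1$. The induction hypothesis
for $\E\setminus\{S\}$ and \eqref{eq:pack} give
\[
  2\int f\le\eta\sum_{T\in\E\setminus\{S\}}|T|<|\sh(\E)| .
\]
So by (B) some $R=I\times J\in\E$, possibly $S$ itself, contains a point
$(x_0,y_0)$ that is good for $f$. By (A),
\[
  \lambda^{a(x)}\lambda^{b(y)}=\lambda^{h(x,y)-1}\le1+f(x,y)
  \qquad\text{on }R .
\]
Both factors on the left are at least $1$, so
$\lambda^{a(x)}\le1+f(x,y_0)$ on $I$ and $\lambda^{b(y)}\le1+f(x_0,y)$ on $J$.
Since $(x_0,y_0)$ is good,
\[
  \int_R\lambda^{h-1}
  =\int_I\lambda^{a(x)}\,dx\int_J\lambda^{b(y)}\,dy
  \le2|I|\cdot2|J|=4|R| .
\]
Finally, $\lambda^h=\lambda^{h-\one_R}+\frac\eta8\lambda^{h-1}\one_R$, so the
induction hypothesis for $\E\setminus\{R\}$ gives
\[
  \int(\lambda^h-1)
  \le\frac\eta2\sum_{T\in\E\setminus\{R\}}|T|+\frac\eta8\cdot4|R|
  =\frac\eta2\sum_{T\in\E}|T| . \qedhere
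\]
\end{proof}

\section{Complements}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection*{Intersections}
Rey's bound on $k$-fold intersections, from which he deduces the theorem, is
now a consequence of it. For $k\ge1$ the binomial theorem gives
$(\eta/8)^k\binom{h_\E}{k}\le\lambda^{h_\E}-1$, and hence
\[
  \sum_{\F\subseteq\E,\ \#\F=k}\Bigl|\bigcap_{R\in\F}R\Bigr|
  =\int\binom{h_\E}{k}
  \le4\Bigl(\frac8\eta\Bigr)^{k-1}\sum_{R\in\E}|R| .
\]

\subsection*{The constant}
The dyadic rectangles of area $2^{1-N}$ in $[0,1)^2$ form an antichain with
$h_\E=N$ on $[0,1)^2$. It is $\eta$-sparse with $\eta=1/N$: share each dyadic
square of side $2^{1-N}$ equally among the $N$ members containing it. For this
family, $\int_{\sh(\E)}\lambda^{h_\E}\le\frac32|\sh(\E)|$ says that
$\lambda^N\le\frac32$, which forces $\lambda\le1+\eta/2$. So the constant
$\frac18$ in Theorem~\ref{thm:main} is within a factor $4$ of the best possible.

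\subsection*{Scope}
The proof applies word for word, with the same constants, to products of two
dyadic cubes in $\R^{d_1}\times\R^{d_2}$. Also, (A) only requires that no
member lie strictly inside another in both coordinates, which is the weaker
containment hypothesis of \cite{M2}. With three or more parameters the
factorization fails, and the argument does not recover the higher-parameter
results of \cite{M2}.

\subsection*{The maximal operator of an antichain}
The induction allows each rectangle to have its own weight. This gives a short
proof of Rey's second theorem \cite[Theorem~B]{Rey}, which he derives from the
first by sparse domination, a restricted-type estimate and interpolation.

\begin{proposition}\label{prop:weights}
Let $\E$ be a finite antichain of dyadic rectangles in $\R^2$. Suppose that the
numbers $t_R\ge0$ satisfy $\sum_{R\in\F}t_R|R|\le\frac18|\sh(\F)|$ for every
$\F\subseteq\E$. Then $W_\E=\prod_{R\in\E}(1+t_R\one_R)$ satisfies
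\[
  \int(W_\E-1)\le4\sum_{R\in\E}t_R|R| .
\]
\end{proposition}

\begin{proof}
Discard the rectangles with $t_R=0$ and induct on $\#\E$. Choose $S\in\E$ with
$t_S$ minimal, and put $f=W_{\E\setminus\{S\}}-1$. By induction,
$2\int f\le8\sum_{T\ne S}t_T|T|<|\sh(\E)|$. So some $R=I\times J\in\E$ contains
a point $(x_0,y_0)$ that is good for $f$. By the proof of (A), on $R$ we can
write $W_{\E\setminus\{R\}}=\alpha(x)\beta(y)$ with $\alpha,\beta\ge1$, and
\[
  \alpha(x)\beta(y)=\frac{W_\E}{1+t_R}\le\frac{W_\E}{1+t_S\one_S}=1+f .
\]
Setting $y=y_0$ gives $\int_I\alpha\le2|I|$, and setting $x=x_0$ gives
$\int_J\beta\le2|J|$. Therefore
\[
  \int\bigl(W_\E-W_{\E\setminus\{R\}}\bigr)
  =t_R\int_RW_{\E\setminus\{R\}}\le4t_R|R| .
\]
The induction hypothesis for $\E\setminus\{R\}$ finishes the proof.
\end{proof}

Write $\langle g\rangle_R$ for the average of $g$ over $R$, and let
$M_\E g=\sup_{R\in\E}\langle|g|\rangle_R\one_R$.

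\begin{corollary}
Let $\E$ be any antichain of dyadic rectangles in $\R^2$, not necessarily
sparse. For every locally integrable $g\ge0$ and every $s>0$,
\begin{equation}\label{eq:LlogL}
  \int(M_\E g-8s)_+\le16\int g\log^+\frac gs .
\end{equation}
Consequently $\|M_\E\|_{L^p\to L^p}\le16p'$ for $1<p<\infty$, where
$p'=p/(p-1)$.
\end{corollary}

\begin{proof}
By monotone convergence we may assume that $\E$ is finite. Partition
$U=\{M_\E g>8s\}$ into measurable sets $U_R\subseteq R$, $R\in\E$, such that
$M_\E g=\langle g\rangle_R$ on $U_R$. Put
\[
  t_R=\frac{|U_R|}{8|R|},\qquad H=\frac12\sum_{R\in\E}t_R\one_R .
\]
The sets $U_R$ are disjoint, so Proposition~\ref{prop:weights} applies. Since
$e^{t/2}\le1+t$ for $0\le t\le1$, it gives $\int(e^H-1)\le\frac12|U|$.

For $u,v\ge0$ we have $uv\le u\log^+u+e^v-1$. This is trivial if
$v\le v_0:=\log^+u$, and otherwise
$u(v-v_0)\le e^{v_0}(v-v_0)\le e^v-e^{v_0}\le e^v-1$. Taking $u=g/s$ and $v=H$,
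we get
\[
  \int_UM_\E g=\sum_{R\in\E}|U_R|\langle g\rangle_R=16\int gH
  \le16\int g\log^+\frac gs+8s|U| ,
\]
which is \eqref{eq:LlogL}. Multiply \eqref{eq:LlogL} by $s^{p-2}$ and integrate
over $s>0$. By Tonelli's theorem,
\[
  \frac{8^{1-p}}{p(p-1)}\int(M_\E g)^p\le\frac{16}{(p-1)^2}\int g^p .
\]
Hence $\|M_\E g\|_p\le8(2p')^{1/p}\|g\|_p\le16p'\|g\|_p$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Cor}
A. C\'ordoba,
\emph{Maximal functions, covering lemmas and Fourier multipliers},
in Harmonic Analysis in Euclidean Spaces, Proc. Sympos. Pure Math. 35, Part 1,
Amer. Math. Soc., 1979, 29--50.

\bibitem{M1}
H. Martikainen,
\emph{A characterization of two-depth Journ\'e packing for bi-parameter and
Zygmund rectangles}, arXiv:2608.22628 (2026).

\bibitem{M2}
H. Martikainen,
\emph{The Zygmund conjecture and Rey's exponential integrability conjecture},
arXiv:2609.23895 (2026). A later version is titled \emph{The Zygmund conjecture
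and the geometry of multiparameter maximal operators}.

\bibitem{OR}
S. Ombrosi and G. Rey,
\emph{Improved weighted bounds for the strong maximal function},
arXiv:2609.17246 (2026).

\bibitem{Greedy}
G. Rey,
\emph{Greedy approximation algorithms for sparse collections},
arXiv:2202.10267 (2022).

\bibitem{Rey}
G. Rey,
\emph{An antichain approach to a conjecture of Zygmund},
arXiv:2607.25957 (2026).

\end{thebibliography}

\end{document}
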